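\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Inherited and generated hyperuniformity from one free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations of a phase-field-crystal free energy with a Newtonian tail indicate that its long-wavelength fluctuations are inherited from the initial state. We turn this observation into a theorem and find where it fails. For Gaussian initial fields of any amplitude, at any time and uniformly in the size of the system, the structure factor is $S(k,t)=[D-ck^2+O(k^4)]^2S_0(k)+Bk^4$. Here $D$ is the linear growth factor, $c$ is an exact response coefficient, and $B$ is bounded away from both zero and infinity. An initial exponent $n_s$ therefore becomes exactly $\min(n_s,4)$. The law holds for conserved overdamped dynamics, including the Cahn--Hilliard equation, and for the inertial field equation with a force cutoff. No closure, expansion or decorrelation hypothesis is used. We also show that, for $n_s<1$, attractive gravity prevents kinetic arrest in large systems, however weak the coupling $G$: the density amplitude grows at an exponential rate of at least $2G/(5+n_s)$.
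\end{abstract}

\maketitle

\section{Introduction}

A disordered medium is hyperuniform when its structure factor vanishes at long wavelengths, $S(k)\sim k^\alpha$ with $\alpha>0$~\cite{torquato}. Examples range from phase-separating mixtures~\cite{ma,deluca} to the primordial density field~\cite{gabrielli}. Martelli~\cite{martelli} recently connected these two settings through a free energy that combines phase-field-crystal ordering~\cite{elder} with Newtonian gravity. In his overdamped and inertial simulations the infrared spectrum follows the initial one, $S_0\propto k^{n_s}$, up to a linear growth factor. The overdamped runs give $\alpha=0.93\pm0.20$ for $n_s=0.9665$. He argues that the memory persists for all $n_s<4$, and estimates a $k^2$ correction in mean field.

The expected picture is old. That conservation laws limit the generated power to $k^4$ was argued by Zel'dovich and Peebles for gravity~\cite{zeldovich,peebles}, and by Yeung, Furukawa and Tomita for phase ordering~\cite{yeung,furukawa,tomita}. De Luca \emph{et al.}~\cite{deluca} give a recent and more general treatment. The splitting of a spectrum into propagated and mode-coupling parts~\cite{crocce}, and a $k^2$ term set by an effective sound speed~\cite{baumann,mercolli}, are standard in cosmology. These arguments either expand in the amplitude or assume that the nonlinear stress decorrelates at large distances. Rigorous results on the persistence of hyperuniformity under transport also take moment and decorrelation conditions as hypotheses~\cite{klatt,lotz}. We know of no proof that the present equations supply such decorrelation, nor that their $k^4$ coefficient is nonzero.

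Here we prove both facts, in both kinetic limits. The difficulty is that a Gaussian field takes arbitrarily large values in a large box, so the nonlinearity is not small and has no size-independent bound. We handle this with a weighted energy whose radius adapts to each realisation. Weights of data-dependent width were used by Pennant and Zelik for the Cahn--Hilliard equation~\cite{pennant}. Our inertial estimate follows the strategy developed for anharmonic crystals~\cite{butta1,butta2}. Gaussian variance inequalities and chaos projections have been applied to the nonconserved Allen--Cahn equation, for example in Ref.~\cite{piernot}.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:methods} specifies the initial fields, states the infrared law and reduces it to two lemmas. Sections~\ref{sec:soft} and~\ref{sec:cosmo} prove the lemmas in the conserved and inertial limits. Section~\ref{sec:ir} derives the law, the residual pressure and the absence of arrest. Section~\ref{sec:conc} discusses the scope of the results.

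\section{The free energy and its two limits}
\label{sec:model}

\subsection{The free energy}

We work in a periodic cube of side $L\ge1$, with $n_k=L^{-3/2}\int e^{-ik\cdot x}n\,d^3x$ for $k\in(2\pi/L)\mathbb Z^3$. Spatial averages are written $\langle\cdot\rangle$ and ensemble averages $\E$, and $S(k,t)=\E|n_k(t)|^2$. The free energy of Ref.~\cite{martelli} is
\begin{equation}
F[n]=\int d^3x\left[\frac12\,n\cA n+\frac14\,n^4\right]-\frac G2\sum_{k\neq0}\frac{|n_k|^2}{k^2},
\qquad \cA=r+(1+\Delta)^2 .
\end{equation}
The local part of the chemical potential is $\mu_0=\cA n+n^3$.

\subsection{Two kinetic limits}

Let $\bar n$ be the mean density offset. The conserved and inertial equations, eqs.~9 and~10 of Ref.~\cite{martelli}, read
\begin{align}
\partial_tn&=\Delta\mu_0+G(n-\bar n),\label{eq:C}\\
\partial_t^2n+2H\partial_tn&=\chi^2\Delta\mu_0+G(n-\bar n).\label{eq:I}
\end{align}
The coefficients $r$, $G$ and $H$ are arbitrary smooth functions of time, so quench ramps and an expanding background are included. A positive time-dependent prefactor of the whole force can be absorbed by changing the time variable.

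In eq.~\ref{eq:C}, $G$ may have either sign, and we also allow the Cahn--Hilliard operator $\cA=r-\Delta$. In eq.~\ref{eq:I} we take $G\ge0$ and the initial velocity $\partial_tn=f\,(n-\bar n)$ with a constant $f\ge0$. This includes the growing mode.

We have inserted a cutoff $\chi$ in the non-gravitational inertial force; the inertial simulations of Ref.~\cite{martelli} also cut off the force. It is a smooth even Fourier multiplier with $0\le\chi\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge K$, where $K>1$ is arbitrary. Equation~\ref{eq:C} has no cutoff, and there we set $\chi\equiv1$.

In a fixed box, the usual energy estimate and semilinear theory give global smooth solutions that depend smoothly on the data (see Ref.~\cite{wang} for the inertial equation without cutoff). The issue is uniformity in $L$.

\subsection{Linear growth and the conservation law}

Write $\cT=\partial_t-G$ for eq.~\ref{eq:C} and $\cT=\partial_t^2+2H\partial_t-G$ for eq.~\ref{eq:I}. The growth factor solves $\cT D=0$ with $D(0)=1$, and $\dot D(0)=f$ in the inertial case. Let $\cG(t,s)$ be the retarded Green function of $\cT$.

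In the conserved limit $\cG=\exp\int_s^tG$ and $D(t)=\cG(t,0)$. In the inertial limit, $\cT y=0$ reads $(e^{2\int H}\dot y)^{\textstyle\cdot}=e^{2\int H}Gy$. Hence $D\ge1$, and $0<\cG(t,s)\le C(t-s)$ for $s<t$ in a bounded interval. In both limits
\begin{equation}
n=z+\chi\nabla\cdot u,\qquad z=\bar n+D(t)[n(0)-\bar n],\qquad
u=\chi\nabla\int_0^t\cG(t,s)\mu_0(s)\,ds .
\label{eq:duhamel}
\end{equation}
Thus $\cT u=\chi\nabla\mu_0$ with zero initial data. We keep the parameter $\bar n$ fixed even when a perturbation changes the mean of $n(0)$. The equations then contain no long-range kernel.

\section{Initial fields, results and methods}
\label{sec:methods}

\subsection{Initial fields}

The initial field is $n_0=\bar n+\varphi_0$, where $\varphi_0$ is a real, centred, homogeneous Gaussian field with no zero mode and $\E|\varphi_{0,k}|^2=S_0(k)$. The function $S_0$ does not depend on $L$. It is even and continuous, positive for small $k\ne0$, and zero for $|k|\ge K$. Its amplitude is arbitrary. We call a field band-limited if it contains only modes with $|k|\le K$.

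We consider times $t\le T$, with $T$ arbitrary. The letter $C$ denotes positive constants that may depend on $T$, $\bar n$, $S_0$, $\chi$ and the coefficients. They never depend on $L$, on $k$ or on the realisation.

\subsection{The infrared law}

\begin{theorem}\label{thm:main}
Let $n$ solve eq.~\ref{eq:C} or eq.~\ref{eq:I}, and fix $t>0$. For $0<|k|\le1$ there is a real deterministic $\Gamma(k,t)$ such that $n_k(t)-\Gamma n_k(0)$ is uncorrelated with the initial field, and
\begin{equation}
S(k,t)=\Gamma(k,t)^2S_0(k)+k^4B(k,t).
\label{eq:law}
\end{equation}
For every $L\ge1$,
\begin{equation}
|\Gamma(k,t)-D(t)+c(t)k^2|\le Ck^4,\qquad |c(t)|\le C,\qquad 0\le B(k,t)\le C,
\label{eq:upper}
\end{equation}
where $c$ is the response coefficient of eq.~\ref{eq:c}. Moreover, there are $b,k_1,L_1>0$, independent of $L$, such that
\begin{equation}
B(k,t)\ge b\qquad\text{for }|k|\le k_1,\ L\ge L_1 .
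\label{eq:lower}
\end{equation}
\end{theorem}

Suppose that $S_0=A|k|^{n_s}$ near the origin, with $n_s\ge0$. The theorem gives
\begin{equation}
\frac{S(k,t)}{S_0(k)}=D^2-2Dc\,k^2+O(k^4)+\frac{B}{A}|k|^{4-n_s}.
\label{eq:ratio}
\end{equation}
At small $k$, $S$ therefore lies between two positive, size-independent multiples of $|k|^\alpha$, with
\begin{equation}
\alpha=\min(n_s,4).
\end{equation}
The squared correlation coefficient between $n_k(t)$ and $n_k(0)$ is $1-k^4B/S$. As $k\to0$ it tends to one for $n_s<4$, so the phases are inherited as well as the power. It tends to zero for $n_s>4$.

\subsection{Response function}

Fix an even real Schwartz function $\sigma$ with $\hat\sigma=1$ for $|k|\le K$ and $\hat\sigma=0$ for $|k|\ge2K$. Let $\sigma_y$ be the periodisation of $\sigma(\cdot-y)$. Convolutions are taken over $\mathbb R^3$, and other spatial integrals over the box. A band-limited field satisfies $h=\sigma*h=\int h(y)\sigma_y\,d^3y$.

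Regard
\begin{equation}
\Phi(x)=\int_0^t\cG(t,s)\,(\sigma*\mu_0)(x,s)\,ds
\end{equation}
as a functional of the initial field, which we indicate in square brackets. By eq.~\ref{eq:duhamel},
\begin{equation}
n_k(t)=D(t)n_k(0)-k^2\Phi_k,\qquad 0<|k|\le1 .
\label{eq:modes}
\end{equation}
Let $J(x,y)$ be the derivative of $\Phi(x)$ in the direction $\sigma_y$. The derivative along any band-limited $h$ is then $\int J(x,y)h(y)\,d^3y$.

To measure distances we use, for $R\ge1$, the periodic weight
\begin{equation}
w(x)=\Big[R^2+\frac{L^2}{\pi^2}\sum_{i=1}^3\sin^2\frac{\pi x_i}{L}\Big]^{1/2}.
\end{equation}
Its value for $R=1$ is written $w_1$, and is comparable to $1+|x|$ in the cell centred at the origin. Theorem~\ref{thm:main} rests on two estimates.

\begin{lemma}[Locality]\label{lem:loc}
Fix $\Lambda$ and $N$. For every deterministic band-limited $h$ with $\|h\|_\infty\le\Lambda$,
\begin{equation}
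\big(\E\,|J[n_0+h](x,y)|^2\big)^{1/2}\le C_{\Lambda,N}\,w_1(x-y)^{-N}.
\end{equation}
\end{lemma}

\begin{lemma}[Uniform shifts]\label{lem:shift}
Start from $n_0+\lambda$ with $\lambda\in\mathbb R$, and put $m=\bar n+\lambda D$ and $\varphi=n-m$. Then
\begin{equation}
\int_0^T\E\big[\varphi^2(m^2+\varphi^2)\big]\,dt\le C(1+\lambda^2),
\end{equation}
with $C$ independent of $\lambda$. This also holds for eq.~\ref{eq:I} with $\chi\equiv1$.
\end{lemma}

\subsection{Gaussian tools and the adapted radius}

The field $\varphi_0$ is a standard Gaussian vector in the finite-dimensional space $\mathcal H$ spanned by the modes with $k\ne0$ and $S_0(k)>0$. The scalar product is $(h,h')=\sum_k\overline{h_k}h'_k/S_0(k)$. We use four standard facts about a functional $X$ of such a vector~\cite{bogachev}.
\begin{itemize}
\item[(G1)] ${\rm Var}\,X\le\E(\nabla X,\nabla X)$.
\item[(G2)] The orthogonal projection of $X$ on linear functionals is $(\E\nabla X,\varphi_0)$.
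\item[(G3)] If $X$ is $\kappa$-Lipschitz, then $\Pr(X>\E X+s)\le e^{-s^2/2\kappa^2}$.
\item[(G4)] For $h\in\mathcal H$, $\E X[n_0+h]=\E(XM_h)$, where $M_h=\exp[(h,\varphi_0)-(h,h)/2]$.
\end{itemize}

The weight satisfies $w_1\le w\le Rw_1$ and, uniformly in $R$ and $L$,
\begin{equation}
|\nabla w|\le1,\qquad w(x)\le(1+|x-y|)\,w(y),\qquad |\partial^aw^q|\le C_{a,q}w^q,\qquad \int w^{-4}\le C/R .
\label{eq:weights}
\end{equation}
By the second inequality, convolution with a Schwartz function is bounded on $L^p$ weighted by any fixed power of $w$.

For $h$ as in Lemma~\ref{lem:loc}, define
\begin{equation}
\epsilon_R=\int w^{-4}\big[1+(n_0+h)^4\big]\,d^3x .
\end{equation}
Given $\epsilon_*>0$, let $R_*$ be the smallest integer $R\ge1$ with $\epsilon_R\le\epsilon_*$.

The norm $X=\|(n_0+h)/w\|_4$ has mean at most $CR^{-1/4}$, because $n_0(x)$ has bounded variance. For $e\in\mathcal H$ we have $\|e\|_4=\|\sigma*e\|_4\le C\|e\|_2\le C(e,e)^{1/2}$. Hence $X$ is $(C/R)$-Lipschitz, and (G3) gives
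\begin{equation}
\Pr(R_*>R)\le Ce^{-R^2/C},
\label{eq:tail}
\end{equation}
with $C$ depending also on $\epsilon_*$ and $\Lambda$. The hypotheses of Lemma~\ref{lem:loc} are translation invariant, so we may centre the weight at any point.

For Lemma~\ref{lem:shift} we introduce
\begin{equation}
U=\tfrac32m^2\varphi^2+m\varphi^3+\tfrac14\varphi^4,\qquad P=\partial_\varphi U=n^3-m^3 .
\end{equation}
Both $U$ and $P\varphi$ equal $\varphi^2$ times a positive definite quadratic form in $(m,\varphi)$. Both are therefore comparable to $\varphi^2(m^2+\varphi^2)$. For any $\varepsilon>0$, Young's inequality gives
\begin{equation}
|P\varphi_0|\le\varepsilon U+C_\varepsilon(m^2\varphi_0^2+\varphi_0^4).
\label{eq:young}
\end{equation}

\section{The conserved limit: locality from dissipation}
\label{sec:soft}

\subsection{A local bound on the density}

Since $u$ is a gradient, $\nabla\nabla\cdot u=\Delta u$, and eq.~\ref{eq:duhamel} gives
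\begin{equation}
\partial_tu=(G+\cA\Delta)u+\nabla\cA z+\nabla n^3 .
\label{eq:u}
\end{equation}
The leading part of $\cA\Delta$ is $\Delta^3$, or $-\Delta^2$ for Cahn--Hilliard. By eq.~\ref{eq:weights}, conjugation by $w^q$ only adds lower-order terms whose coefficients are bounded together with their derivatives. Integration by parts and interpolation therefore give, for $v=w^{-q}u$,
\begin{equation}
\int w^{-2q}u\cdot(G+\cA\Delta)u\le-\gamma_0\|v\|_{H^2}^2+C\|v\|_2^2 ,
\label{eq:garding}
\end{equation}
with $\gamma_0>0$ and $C$ independent of $R$ and $L$. We also use the Gagliardo--Nirenberg inequality, which is uniform for $L\ge1$:
\begin{equation}
\|v\|_4\le C\|v\|_2^{5/8}\|v\|_{H^2}^{3/8}.
\label{eq:GN}
\end{equation}

Take $q=2$ and multiply eq.~\ref{eq:u} by $w^{-4}u$. Since $\nabla\cdot u=n-z$,
\begin{equation}
\int w^{-4}u\cdot\nabla n^3\le-\|n/w\|_4^4+\int w^{-4}n^3z+4\int|n/w|^3|v|
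\le-\tfrac12\|n/w\|_4^4+C\epsilon_R+C\|v\|_4^4 .
\end{equation}
By eq.~\ref{eq:GN}, $C\|v\|_4^4\le\gamma_0\|v\|_{H^2}^2+C'\|v\|_2^{10}$. Because $z$ is band-limited, $\|w^{-2}\nabla\cA z\|_2^2\le C\epsilon_R$. Hence $Y=\|v\|_2^2$ obeys
\begin{equation}
\dot Y+\|n/w\|_4^4\le C_1(Y+Y^5+\epsilon_R),\qquad Y(0)=0 .
\end{equation}
Choose $\epsilon_*=\frac12e^{-2C_1T}$ and $R=R_*$. As long as $Y\le1$, Gronwall's inequality gives $Y\le\frac12$. So $Y\le\frac12$ on all of $[0,T]$, and
\begin{equation}
\int_0^T\|n/w\|_4^4\,dt\le C .
\label{eq:local}
\end{equation}
This bound is deterministic: all the randomness has been moved into $R_*$.

\subsection{Locality of the response}

Keep $R=R_*$. Let $\psi$ be the derivative of $n$ in the direction $\sigma_y$. Differentiating eqs.~\ref{eq:duhamel} and~\ref{eq:u} gives $\psi=\zeta+\nabla\cdot u'$, where $\zeta=D\sigma_y$, $u'(0)=0$ and
\begin{equation}
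\partial_tu'=(G+\cA\Delta)u'+\nabla\cA\zeta+3\nabla(n^2\psi).
\end{equation}
Take any $q\ge2$, put $v=w^{-q}u'$, and multiply by $w^{-2q}u'$. The last term contains a negative square, which absorbs the cross terms:
\begin{equation}
\begin{split}
\int w^{-2q}u'\cdot\nabla(n^2\psi)
&\le\int n^2\Big[-w^{-2q}\psi^2+w^{-2q}\psi\zeta+2q\,w^{-q-1}|\psi||v|\Big]\\
&\le\int\frac{n^2}{w^2}\Big[\tfrac12(w^{1-q}\zeta)^2+2q^2|v|^2\Big]
\le C\|n/w\|_4^2\Big(\|w^{1-q}\zeta\|_4^2+\|v\|_4^2\Big).
\end{split}
\end{equation}
By eq.~\ref{eq:GN},
\[
C\|n/w\|_4^2\|v\|_4^2\le\tfrac12\gamma_0\|v\|_{H^2}^2+C'\|n/w\|_4^{16/5}\|v\|_2^2 .
\]
Since $w\ge w_1$ and $\sigma$ decays rapidly, the norms $\|w^{1-q}\zeta\|_4$, $\|w^{-q}\zeta\|_2$ and $\|w^{-q}\nabla\cA\zeta\|_2$ are at most $Cw_1(y)^{1-q}$. With eq.~\ref{eq:garding} we obtain
\begin{equation}
\frac{d}{dt}\|v\|_2^2+\gamma_0\|v\|_{H^2}^2\le C\big(1+\|n/w\|_4^4\big)\big(\|v\|_2^2+w_1(y)^{2-2q}\big).
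\end{equation}
Gronwall's inequality and eq.~\ref{eq:local} yield $\int_0^T\|w^{-q}\psi\|_2^2\,dt\le Cw_1(y)^{2-2q}$.

Finally, $J(0,y)=\int_0^tds\,\cG\int(\cA\sigma_0+3\sigma_0n^2)\psi\,d^3x$, and
\[
\|w^q(\cA\sigma_0+3\sigma_0n^2)\|_2\le CR_*^{q+2}\big(1+\|n/w\|_4^2\big).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}
|J(0,y)|\le CR_*^{q+2}\,w_1(y)^{1-q}.
\end{equation}
All moments of $R_*$ are bounded by eq.~\ref{eq:tail}, and $q$ is arbitrary. This proves Lemma~\ref{lem:loc} for eq.~\ref{eq:C}.

\subsection{Uniform shifts}

For the initial field $n_0+\lambda$ we have $\varphi=D\varphi_0+\nabla\cdot u$. Multiplying eq.~\ref{eq:u} by $u$, without a weight, gives
\begin{equation}
\tfrac12\frac{d}{dt}\langle|u|^2\rangle+\langle P\varphi\rangle\le C\langle|u|^2+\varphi_0^2\rangle+D\langle P\varphi_0\rangle .
\end{equation}
By eq.~\ref{eq:young} and Gronwall's inequality, $\int_0^T\langle U\rangle\,dt\le C\langle(1+\lambda^2)\varphi_0^2+\varphi_0^4\rangle$. Taking the ensemble average and using homogeneity proves Lemma~\ref{lem:shift}.

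\section{The inertial limit: locality from Gaussian tails}
\label{sec:cosmo}

\subsection{A local bound on the density}

There is now no smoothing, and we use the weighted energy
\begin{equation}
W=\int w^{-4}\Big[\tfrac12|\dot u|^2+\tfrac12|u|^2+\tfrac14n^4\Big]d^3x,\qquad W(0)\le\epsilon_R .
\end{equation}
Its derivative is
\begin{equation}
\dot W=\int w^{-4}\Big\{\dot u\cdot\big[-2H\dot u+(G+1)u+\chi\nabla\cA n\big]+n^3\dot z\Big\}
+\int w^{-4}\big[\dot u\cdot\chi\nabla n^3+n^3\chi\nabla\cdot\dot u\big].
\end{equation}
The operator $\chi\nabla\cA$ has a Schwartz kernel and $n^2\le1+n^4$, so the first integral is at most $C(W+\epsilon_R)$.

Let $\mathbf a$ be the kernel of $\chi\nabla$, which is odd. The second integral equals
\begin{equation}
\int d^3x\int_{\mathbb R^3}d^3y\,\big[w(x)^{-4}-w(y)^{-4}\big]\,\dot u(x)\cdot\mathbf a(x-y)\,n(y)^3 .
\end{equation}
By eq.~\ref{eq:weights}, the modulus of the bracket is at most $4(1+|x-y|)^4w(x)^{-2}w(y)^{-3}$. Young's convolution inequality from $L^{4/3}$ to $L^2$ bounds the integral by $C\|w^{-2}\dot u\|_2\|n/w\|_4^3\le CW^{5/4}$. Hence
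\begin{equation}
\dot W\le C(W+W^{5/4}+\epsilon_R).
\end{equation}
As before, for $\epsilon_*$ small enough and $R=R_*$ we have $W\le1$ on $[0,T]$.

The solution stays band-limited, so $|n(0,t)|=|\sigma*n(0,t)|\le\|w\sigma_0\|_{4/3}\|n/w\|_4\le CR_*$. By eq.~\ref{eq:tail} the density keeps Gaussian tails. At every point and for all $p\ge1$,
\begin{equation}
\big(\E\,|n(x,t)|^{2p}\big)^{1/p}\le Cp .
\label{eq:moments}
\end{equation}

\subsection{Locality of the response}

The derivative of $n$ in the direction $\sigma_y$ solves
\begin{equation}
\psi(t)=D(t)\sigma_y+\int_0^t\cG(t,s)\,\chi^2\Delta\big(\cA+3n(s)^2\big)\psi(s)\,ds .
\end{equation}
For each realisation, iteration gives a convergent series $\psi=\sum_{j\ge0}\psi_j$. We bound its $j$th term in three steps.

First, since $\cG\le C(t-s)$, the time integrals contribute at most $(CT^2)^j/(2j)!$. Second, there are at most $j$ factors of $n^2$. By H\"older's inequality and eq.~\ref{eq:moments}, their product has $L^4$ ensemble norm at most $(Cj)^j$, wherever and whenever they are evaluated. Third, each convolution with the modulus of the kernel of $\chi^2\Delta$ or $\chi^2\Delta\cA$ preserves the decay $w_1(x-y)^{-N}$ at the cost of a constant, by eq.~\ref{eq:weights}. Therefore
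\begin{equation}
\big(\E\,|\psi(x,t)|^4\big)^{1/4}\le C\sum_{j\ge0}\frac{(Cj)^j}{(2j)!}\;w_1(x-y)^{-N}.
\end{equation}
The series converges for every value of $C$, and so for every $T$. Since $J=\int_0^t\cG\,[(\cA\sigma)*\psi+3\sigma*(n^2\psi)]\,ds$, one more use of H\"older's inequality proves Lemma~\ref{lem:loc} for eq.~\ref{eq:I}.

\subsection{Uniform shifts}

For the initial field $n_0+\lambda$, define
\[
\mathcal E=\big\langle\tfrac12|\dot u|^2+\tfrac12|u|^2+\tfrac12|(1+\Delta)\varphi|^2+U\big\rangle .
\]
Using $\dot\varphi=\dot D\varphi_0+\chi\nabla\cdot\dot u$, we find
\begin{equation}
\dot{\mathcal E}=\big\langle\dot u\cdot[-2H\dot u+(G+1)u+r\chi\nabla\varphi]\big\rangle
+\dot D\big\langle\varphi_0[(1+\Delta)^2\varphi+P]\big\rangle+\dot m\big\langle3m\varphi^2+\varphi^3\big\rangle .
\end{equation}
The first term is at most $C(1+\mathcal E)$, because $\langle|\nabla\varphi|^2\rangle\le C\langle|(1+\Delta)\varphi|^2+\varphi^2\rangle$. The last term has the same bound, because $D\ge1$ implies $|\dot m|\le C(1+|m|)$. For the middle term we move one factor $1+\Delta$ onto $\varphi_0$ and use eq.~\ref{eq:young}. Thus
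\[
\frac{d}{dt}\E\mathcal E\le C(\E\mathcal E+1+\lambda^2),\qquad \E\mathcal E(0)\le C(1+\lambda^2),
\]
and Lemma~\ref{lem:shift} follows. The only bound on the cutoff used here is $|\chi|\le1$, so the case $\chi\equiv1$ is included.

\section{The infrared spectrum}
\label{sec:ir}

\subsection{Spectral inheritance}

By homogeneity and reflection symmetry, $\E J(x,y)=\bar J(x-y)$ with $\bar J$ even. Put $\hat J(k)=\int e^{-ik\cdot x}\bar J(x)\,d^3x$, which is real. By (G2),
\[
\Phi_k=\hat J(k)\,n_k(0)+\Phi_k^\perp ,
\]
where $\Phi_k^\perp$ is centred and uncorrelated with the initial field. Equation~\ref{eq:modes} then gives eq.~\ref{eq:law}, with
\begin{equation}
\Gamma=D-k^2\hat J(k),\qquad B=\E|\Phi_k^\perp|^2 .
\end{equation}
Set $c=\hat J(0)$. Lemma~\ref{lem:loc} with $N=6$ gives $|c|\le C$ and
\[
|\hat J(k)-c|\le\tfrac12k^2\int|x|^2|\bar J(x)|\,d^3x\le Ck^2 .
\]
By (G1), Parseval's identity and Minkowski's inequality,
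\begin{equation}
B\le\E|\Phi_k|^2\le\frac{\sup S_0}{L^3}\int d^3y\;\E\Big|\int e^{-ik\cdot x}J(x,y)\,d^3x\Big|^2\le C .
\end{equation}
This proves eq.~\ref{eq:upper}.

\subsection{Mode coupling never vanishes}

To bound $B$ from below, we correlate $\Phi$ with a probe that is blind to its linear part. The argument has three steps.

\emph{Response to a uniform shift.} Let $g(\lambda)=\E\Phi[n_0+\lambda](x)$, which does not depend on $x$. Write $a_0=\cA1$, equal to $1+r$, or to $r$ for Cahn--Hilliard. Then
\[
g(\lambda)=\int_0^t\cG\,(a_0m+\E n^3)\,ds,\qquad |\E n^3-m^3|=|3m\E\varphi^2+\E\varphi^3|\le C(1+\E U).
\]
Using Lemma~\ref{lem:shift} for $|\lambda|\ge1$ and Lemma~\ref{lem:loc} for $|\lambda|\le1$, we obtain
\begin{equation}
|g(\lambda)-g(0)-\gamma\lambda^3|\le C(|\lambda|+\lambda^2),\qquad
\gamma=\int_0^t\cG(t,s)D(s)^3\,ds>0 .
\label{eq:g}
\end{equation}

\emph{Response to a broad bump.} Let $p(x)$ have a smooth radial Fourier transform that is positive for $1<|k|<2$ and zero elsewhere. Then $I=\int_{\mathbb R^3}p^3>0$, because this shell contains closed triangles. For $\lambda\ge1$ and $L\ge\ell$, let $h$ be the periodisation of $\lambda p(x/\ell)$. For large $\ell$ it belongs to $\mathcal H$. With constants independent of $\lambda$ and $\ell$,
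\[
\|h\|_\infty\le C\lambda,\qquad \|h\|_1\le C\lambda\ell^3,\qquad \|\nabla h\|_1\le C\lambda\ell^2 .
\]
Also $\int h^3\ge\frac12I\lambda^3\ell^3$ once $L/\ell$ is large. Define
\begin{equation}
Q(x)=\E\big(\Phi[n_0+2h]-2\Phi[n_0+h]+\Phi[n_0]\big)(x).
\end{equation}
At each $x$, apply Lemma~\ref{lem:loc} along the segment joining the field $h$ to the constant $h(x)$. This gives
\begin{equation}
\int\big|\E\Phi[n_0+h](x)-g(h(x))\big|\,d^3x\le C_\lambda\iint\frac{|h(y)-h(x)|}{w_1(x-y)^5}\,d^3x\,d^3y\le C'_\lambda\ell^2 ,
\end{equation}
and likewise for $2h$. The constants do not depend on $\ell$. By eq.~\ref{eq:g},
\begin{equation}
\int Q\,d^3x\ge\ell^3\big(3\gamma I\lambda^3-C\lambda^2\big)-C''_\lambda\ell^2 .
\end{equation}
Fix $\lambda$ large and then $\ell$ large, so that the right-hand side is at least $2$ for all $L\ge L_1$. From now on constants may depend on these choices.

Lemma~\ref{lem:loc} also gives $|Q(x)|\le Cw_1(x)^{-5}$. Hence $\hat Q(k)=\int e^{-ik\cdot x}Q\,d^3x$ satisfies $|\hat Q(k)-\hat Q(0)|\le C|k|$. So there is $k_1>0$, independent of $L$, with $|\hat Q(k)|\ge1$ for $|k|\le k_1$.

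\emph{The probe.} Let $h^y=h(\cdot-y)$, and define the homogeneous random field
\[
Z(y)=M_{2h^y}-2M_{h^y}+1 .
\]
By (G4), correlating with $Z$ takes a second difference. So $Z$ is orthogonal to every affine functional of $\varphi_0$, and
\begin{equation}
\E\big(\Phi_k^\perp\overline{Z_k}\big)=\E\big(\Phi_k\overline{Z_k}\big)=\hat Q(k).
\end{equation}
Put $\theta(y)=(h,h^y)$. From $\E(M_hM_{h'})=e^{(h,h')}$ we get
\[
\E[Z(0)Z(y)]=e^{4\theta}-4e^{2\theta}+4e^\theta-1 ,
\]
which vanishes to second order at $\theta=0$.

The field $h$ has at most $CL^3$ modes, each with $|h_k|^2/S_0(k)\le CL^{-3}$. Thus $|\theta|\le C$ and $\int\theta^2=L^3\sum_k|h_k|^4/S_0(k)^2\le C$. It follows that $\E|Z_k|^2\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}
B(k,t)\ge\frac{|\hat Q(k)|^2}{\E|Z_k|^2}\ge\frac1C\qquad\text{for }0<|k|\le k_1,\ L\ge L_1 .
\end{equation}
This is eq.~\ref{eq:lower}, and Theorem~\ref{thm:main} is proved.

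\subsection{The residual pressure}

The coefficient $c=\hat J(0)$ is the mean response of $\Phi$ to a uniform shift. Let $\eta=\partial n[n_0+\lambda]/\partial\lambda$ at $\lambda=0$, so that $\langle\eta\rangle=D$. Then
\begin{equation}
c(t)=\E\int_0^t\cG(t,s)\Big[\big(a_0+3\langle n^2\rangle\big)D+3\big\langle n^2(\eta-D)\big\rangle\Big]ds .
\label{eq:c}
\end{equation}
The first term is the mean-field shift $r\to r+3\langle n^2\rangle$ of Ref.~\cite{martelli}, where it was noted that this closure does not fix the coefficient. The second term is the exact correction. It measures how unevenly added mass is distributed over the pattern.

The correction is present from the start. In each realisation, a Taylor expansion of the equation for $\eta$ at $t=0$ gives
\begin{equation}
\langle n^2(\eta-D)\rangle=
\begin{cases}
-3t\,\langle|\nabla n_0^2|^2\rangle+O(t^2)&\text{for eq.~\ref{eq:C}},\\[2pt]
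-\frac32t^2\langle|\chi\nabla n_0^2|^2\rangle+O(t^3)&\text{for eq.~\ref{eq:I}}.
\end{cases}
\end{equation}
Mean field therefore overestimates the pressure at early times.

\subsection{Gravity prevents arrest}

Our second theorem uses only the conservation law and Lemma~\ref{lem:shift}. It covers the range $n_s<1$, which contains the primordial value. Let $\varphi^\ell$ be $n-\bar n$ convolved with $\ell^{-3}\sigma(\cdot/\ell)$.

\begin{theorem}\label{thm:arrest}
Let $S_0=A|k|^{n_s}$ near the origin, with $A>0$ and $0\le n_s<1$.

(a) For eq.~\ref{eq:I} without cutoff, $\chi\equiv1$, and for large $\ell$ and $L/\ell$,
\[
\E|\varphi^\ell(t)-D\varphi^\ell(0)|\le C\ell^{-(1-n_s)/2}\,\E|\varphi^\ell(0)| .
\]

(b) For eq.~\ref{eq:C} with constant $G>0$ and bounded $r(t)$,
\begin{equation}
\limsup_{t\to\infty}\frac1t\ln\sup_L\big(\E|n(x,t)|^3\big)^{1/3}\ge\frac{2G}{5+n_s}.
\end{equation}
\end{theorem}

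To prove it, move the derivatives in eq.~\ref{eq:duhamel} onto the smoothing kernel. For $\ell\ge1$ this gives
\begin{equation}
\E|\varphi^\ell(t)-D\varphi^\ell(0)|\le C\ell^{-2}\int_0^t\cG(t,s)\big(1+\E|n(s)|^3\big)\,ds ,
\label{eq:coarse}
\end{equation}
where $C$ depends only on $\bar n$, $\sigma$ and the bound on $r$. On the other hand, $\varphi^\ell(0)$ is a centred Gaussian variable with variance $L^{-3}\sum_{k\neq0}\hat\sigma(\ell k)^2S_0(k)$. For large $\ell$ and $L/\ell$, therefore,
\[
\E|\varphi^\ell(0)|\ge C^{-1}\ell^{-(3+n_s)/2}.
\]
Part (a) now follows from Lemma~\ref{lem:shift} with $\lambda=0$.

Suppose that (b) fails. Since $n_s<1$, we can choose $\beta$ with $G/3<\beta<2G/(5+n_s)$ such that $\E|n|^3\le e^{3\beta t}$ for all $L$ and all large $t$. Earlier times are controlled by Lemma~\ref{lem:shift}. Equation~\ref{eq:coarse} then gives, with $C$ independent of $t$,
\[
e^{Gt}\ell^{-(3+n_s)/2}\le C\big(e^{\beta t}+\ell^{-2}e^{3\beta t}\big).
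\]
Taking $\ell=e^{\beta t}$ and $t\to\infty$ yields $G\le\beta(5+n_s)/2$, a contradiction.

\section{Discussion and conclusions}
\label{sec:conc}

We have proved that both kinetic limits obey the same infrared law, at any amplitude and uniformly in the system size. The initial exponent is inherited if and only if $n_s\le4$. The amplitude follows linear growth if and only if $n_s<4$. With $G=0$ and $\cA=r-\Delta$, the same result establishes the $k^4$ law for the generated power in the Cahn--Hilliard equation at every fixed time, as a two-sided bound.

The results refine the picture of Ref.~\cite{martelli} in three ways. First, mode coupling reaches arbitrarily small $k$, and it survives at $\bar n=0$, where the three-wave vertex is absent. Second, by eq.~\ref{eq:ratio}, a $k^2$ envelope can be the leading correction to linear growth only for $n_s\le2$. For $n_s=0.9665$ the next term is of order $k^{3.03}$, whereas for $2<n_s<4$ the leading correction is a positive excess of order $k^{4-n_s}$. Third, the arrest observed at weak gravity is transient in large systems. For $G=0.01$ and $n_s=0.9665$, the rate in Theorem~\ref{thm:arrest} corresponds to an $e$-folding time of about $300$, longer than the simulated time of $120$.

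The proofs have definite limits. The constants in Theorem~\ref{thm:main} depend on time, so it describes $k\to0$ at fixed $t$ and does not give a late-time scaling function. The initial fields are Gaussian and band-limited, and there is no thermal noise. In the inertial limit the full law requires a force cutoff; without one we obtain only Theorem~\ref{thm:arrest}(a). Finally, eq.~\ref{eq:I} keeps the full cubic nonlinearity but omits advection, which the particle-mesh runs of Ref.~\cite{martelli} include. Our theorems do not cover that scheme or the morphology of the web. There gravity couples nonlinearly through long-range tidal fields, and Lemma~\ref{lem:loc} would need a replacement.

\end{document}
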